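# Thermal momentum transport and logarithmic spreading in dipolar tube arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how longitudinal momentum spreads across an array of dipolar Bose tubes at any temperature $T$, with all longitudinal wavevectors $k$ included. Earlier work, at $T=0$ and fixed $k$, found ballistic spreading in a uniform array and its arrest by random tube densities. Within the same Bogoliubov theory we prove that neither conclusion carries over to the full momentum of a tube. In the ground state there is no spreading for any density profile: the momentum correlator at separation $r$ is bounded by $r^{-4}(r+t)^{-3}$. Ballistic spreading in the uniform array requires $T>0$. At $T>0$ random densities arrest the spreading for nearest-neighbor coupling, but not for dipolar coupling. Although the modes are localized at every $k$, the time- and disorder-averaged variance of the momentum profile after a kick grows as $\mathcal A\,T\ln t$. We obtain $\mathcal A$ exactly and show that it is positive for every density imbalance and every stable coupling.

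## I. Introduction

Magnetic atoms in a deep two-dimensional optical lattice form parallel one-dimensional gases that exchange no particles but still interact through the dipolar force [1]. Momentum given to one gas can then pass to the others. This transfer was proposed as a probe of the sliding Luttinger liquid [2] and has been seen between two layers of dysprosium [3].

Polvara, Verma, Gopalakrishnan and Oganesyan [4] studied it in an extended array, using zero-temperature Bogoliubov theory. They followed the squared magnitude of the momentum correlator, the intensity, at fixed longitudinal wavevector $k$. It spreads ballistically when the tubes are equally filled. Their numerics show that it stops when the fillings are random, because the transverse modes localize. For the $k$-integrated correlator of the uniform array they found an $r^{-7}$ law at equal times and a $t^{-3}$ law at long wavelength.

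Two restrictions separate this picture from a measurement. The momentum of a tube is a sum over all $k$, and the dipolar coupling has transverse range $1/k$, so no single $k$ controls the sum. Temperature, left open in Ref. [4], also allows transitions between modes of nearly equal energy.

Several of our ingredients have precedents. The response of a two-component condensate is known from the theory of Andreev–Bashkin drag [5,6], including the response to a fast perturbation of one component [7]. Resonant pairs of localized states underlie Mott's conductivity law [8] and Levitov's analysis of dipolar hopping [9]. Deng, Khaymovich and Burin noted that power-law tails can make a mean-square displacement diverge with system size [10]. Localization with long-range hopping was proved at strong disorder by Aizenman and Molchanov [11]. In one dimension it was proved at any disorder by Jakšić and Molchanov for decay exponents above $8$ [12], and recently by Jiang and Shi for exponents above $3/2$ [13]. These last two results concern the spectral type at fixed hopping and give no growth law.

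Here we remove both restrictions. Section II expresses the response to a kick through a positive spectral measure. Section III shows that the ground state does not spread momentum, and Sec. IV treats the uniform array at $T>0$. Section V derives the main result, the logarithmic law (19), and Sec. VI discusses its consequences. The appendices contain the proofs of the estimates. All results are analytic and are exact statements about the quadratic Hamiltonian.

## II. Model and response functions

### A. Bogoliubov theory

We use the model of Ref. [4] with infinitely many tubes, $i\in\mathbb Z$. The mass, the tube spacing, $\hbar$ and $k_B$ are set to one. Fluctuations of wavevector $\pm k$, with $k\ge0$, are governed by

$$G(k)=D^{1/2}M(k)D^{1/2},\qquad M_{ij}=U\delta_{ij}+(1-\delta_{ij})V_{|i-j|}(k),\tag{1}$$

where $D=\mathrm{diag}(n_i)$ contains the tube densities and

$$V_r(k)=\frac{Vk}{r}K_1(kr)\ \ \text{(dipolar)},\qquad V_r=V\delta_{r,1}\ \ \text{(nearest neighbor)}.\tag{2}$$

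We assume stability: $0<V<6U/\pi^2$ and $0<V<U/2$, respectively. The $n_i$ are independent and uniform on $\bar n[1-\sqrt3\sigma,\,1+\sqrt3\sigma]$, with $0\le\sigma<1/\sqrt3$. Their probability density is $\rho$, and $\mathbb E$ denotes the disorder average.

An eigenvector $\psi_m$ of $G$ with eigenvalue $g_m$ describes a quasiparticle of energy $E_m=k\sqrt{g_m+k^2/4}$. Sums over $m$ stand for spectral integrals. All spectra lie in the interior of one compact interval $I\subset(0,\infty)$ (Appendix A). Constants $C,c>0$ may depend on the model parameters and on $T$, but not on $k$, $r$ or $t$.

### B. Momentum correlator and kick response

In terms of the quasiparticle operators $\beta_{m,\pm k}$, the momentum of tube $i$ is

$$P_i=\sum_{k>0}k\sum_{mn}\psi_m(i)\psi_n(i)\Big[\cosh\vartheta_{mn}\big(\beta^\dagger_{m,k}\beta_{n,k}-\beta^\dagger_{m,-k}\beta_{n,-k}\big)+\sinh\vartheta_{mn}\big(\beta^\dagger_{m,k}\beta^\dagger_{n,-k}+\text{h.c.}\big)\Big],\tag{3}$$

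with $e^{2\vartheta_{mn}}=E_m/E_n$. Put $O^{mn}_{ij}=\psi_m(i)\psi_n(i)\psi_m(j)\psi_n(j)$. The ground-state correlator $\langle P_i(t)P_j\rangle$ per unit length is

$$\Pi_{ij}(t)=\int_0^\infty\frac{dk}{2\pi}\,k^2\sum_{mn}O^{mn}_{ij}\sinh^2\vartheta_{mn}\,e^{-i(E_m+E_n)t}.\tag{4}$$

Up to conventions, this is the amplitude of Ref. [4].

Now give tube $j$ a small velocity $v$ at $t=0$, starting from equilibrium at temperature $T$. The interactions involve only densities. The kick is therefore equivalent to adding $vP_j$ to the Hamiltonian and $vn_j$ to the momentum density of tube $j$. The Kubo formula gives the momentum density $vK_{ij}(t)$ of tube $i$:

$$K_{ij}(t)=n_j\delta_{ij}-\int_0^\infty\frac{dk}{\pi}\,k^2\sum_{mn}O^{mn}_{ij}\sum_\pm\mathcal W^\pm_{mn}\big[1-\cos(E_m\pm E_n)t\big],\tag{5}$$

$$\mathcal W^+_{mn}=\sinh^2\vartheta_{mn}\,\frac{1+N_m+N_n}{E_m+E_n},\qquad \mathcal W^-_{mn}=\cosh^2\vartheta_{mn}\,\frac{N_n-N_m}{E_m-E_n}.\tag{6}$$

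Here $N_m=N(E_m)$ is the Bose function. We call the two terms the pair channel and the scattering channel. Orthogonality gives $\sum_iK_{ij}=n_j$, so the profile is normalized at all times.

### C. Variance of the profile

We measure spreading by $R^2(t)=\bar n^{-1}\,\mathbb E\sum_r r^2K_{r0}(t)$.

Let $\mathsf v_{ij}=(i-j)G_{ij}$. As in the theory of ac conductivity [14], define a measure $\mu_k$ by

$$\int d\mu_k\,f_1(g)f_2(g')=\mathbb E\langle0|f_1(G)\,\mathsf v^\dagger f_2(G)\,\mathsf v|0\rangle .$$

The trace per tube, $\mathbb E\langle0|\cdot|0\rangle$, is cyclic, so $\mu_k$ is positive and symmetric. Its mass is $\mathbb E\sum_rr^2G_{r0}^2\le C$.

The commutator of the tube position with $(G-z)^{-1}$ is $-(G-z)^{-1}\mathsf v\,(G-z)^{-1}$. Cauchy's formula then gives, for symmetric analytic $f$,

$$\mathbb E\sum_rr^2\sum_{mn}O^{mn}_{r0}f(g_m,g_n)=\int d\mu_k\,\frac{f(g,g)+f(g',g')-2f(g,g')}{(g-g')^2}.\tag{7}$$

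With $E=E(g)$ and $E'=E(g')$, it follows that

$$R^2(t)=\frac{2}{\pi\bar n}\int_0^\infty dk\int d\mu_k\sum_\pm k^2\mathcal W^\pm\,\frac{1-\cos(E\pm E')t}{(g-g')^2}.\tag{8}$$

Since $E^2-E'^2=k^2(g-g')$,

$$\frac{k^2\mathcal W^+}{(g-g')^2}=\frac{k^6\,[1+N(E)+N(E')]}{4EE'(E+E')^3}\le C\,\frac{k+T}{(1+k)^5}.\tag{9}$$

Thus the pair channel contributes at most a constant to $R^2(t)$, whatever the temperature and the disorder.

## III. Ground state

At $T=0$ the scattering channel is empty, and Eq. (9) gives $R^2(t)\le C$ for all $t$. A stronger statement holds tube by tube. For every density profile bounded above and away from zero, with $r=|i-j|$,

$$|\Pi_{ij}(t)|\le\begin{cases}C\,(1+r)^{-4}(1+r+|t|)^{-3}&\text{(dipolar)},\\[2pt] C\,e^{-cr}(1+|t|)^{-3}&\text{(nearest neighbor)}.\end{cases}\tag{10}$$

The reason is that every mode has positive longitudinal group velocity. The phase in Eq. (4) is then never stationary in $k$, and the fronts present at each fixed $k$ cancel in the integral. Appendix B gives the proof and also shows that

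$$\lim_{t\to\infty}t^3\,\Pi_{ij}(t)=i\,\Pi^\infty_{ij},\qquad \Pi^\infty_{ij}=\frac1\pi\sum_{mn}\frac{O^{mn}_{ij}\sinh^2\vartheta_{mn}}{(\sqrt{g_m}+\sqrt{g_n})^3}\bigg|_{k=0}.\tag{11}$$

The exponents in the dipolar bound cannot be improved. In the uniform array the $r^{-7}$ law of Ref. [4] attains the bound at $t=0$. At late times $\Pi^\infty_{r0}\sim-(\bar nV)^2/(64\pi g_{\max}^{7/2}r^4)$, where $g_{\max}=\bar n(U+\pi^2V/3)$.

We have $\Pi^\infty_{jj}>0$ and $\sum_i\Pi^\infty_{ij}=0$, so some off-diagonal entry is nonzero. By Eq. (10) and dominated convergence, the intensity variance

$$\sum_{i\ne j}(i-j)^2|\Pi_{ij}|^2\Big/\sum_{i\ne j}|\Pi_{ij}|^2$$

therefore has a finite limit as $t\to\infty$. This holds in the uniform array too, where the same ratio at fixed $k$ grows as $t^2$ [4].

## IV. Uniform array

For $\sigma=0$, $\mathsf v$ commutes with $G$. The measure $\mu_k$ is then supported on $g=g'=g_q(k)$, with weight $(\partial_qg_q)^2dq/2\pi$, where $q$ is the transverse wavevector. Equation (8) becomes

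$$R^2(t)=\mathcal D\,t^2+O(1),\qquad \mathcal D=\frac1{\pi\bar n}\int_0^\infty dk\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,k^2(\partial_qE_{q,k})^2\Big(-\frac{dN}{dE}\Big).\tag{12}$$

Ballistic spreading is carried entirely by the normal component. At low temperature, with $c_q=\sqrt{g_q(0)}$,

$$\mathcal D\simeq\frac{4\pi^3T^4}{15\,\bar n}\int\frac{dq}{2\pi}\,\frac{(\partial_qc_q)^2}{c_q^5}.$$

## V. Disordered arrays

### A. Localization of the collective modes

Let $\sigma>0$, $w_i=1/n_i$ and $W=\mathrm{diag}(w_i)$. For $z=g+i\epsilon$, with $g\in I$ and $0<\epsilon\le1$, put $A=M/z-W$. Then

$$(G-z)^{-1}=z^{-1}W^{1/2}A^{-1}W^{1/2}.$$

Write $Q_\kappa(r)=(1+|r|)^{-2}e^{-\kappa|r|}$ and fix $s=9/10$. Let $A_\Lambda$ be the restriction of $A$ to an interval $\Lambda$, finite or not, from which at most two sites have been deleted. For every $\sigma>0$, uniformly in $k$, $z$ and $\Lambda$,

$$\mathbb E\,|A_\Lambda^{-1}(i,j)|^s\le C\,Q_\kappa(i-j)^s .\tag{13}$$

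Here $\kappa=c\min(k,1)$ for dipolar coupling and $\kappa=c$ for nearest neighbors. This is our technical input. Appendix D proves it by adapting the barrier method of Refs. [12,13].

The solution on $\Lambda$ *anchored* at $j$ is the vector $\varphi$ on $\Lambda$ with $\varphi(j)=1$ and $A_\Lambda\varphi=0$ away from $j$. It does not depend on $w_j$. Away from $j$ it equals $-A_{\Lambda\setminus j}^{-1}A|j\rangle$. Since $Q_\kappa^s*Q_\kappa^s\le CQ_\kappa^s$, Eq. (13) applied to $\Lambda\setminus j$ gives

$$\mathbb E\,|\varphi(i)|^s\le C\,Q_\kappa(i-j)^s.\tag{14}$$

### B. Resonant pairs

Two localized modes a distance $r$ apart hybridize with probability proportional to $V_r(k)$. Their contribution to the variance should then be proportional to $\sum_{r\ne0}r^2V_{|r|}(k)\simeq\pi V/k$. To make this precise, define for continuous $h$

$$F_k(\nu;h)=\int d\mu_k\,\frac{h(g,g')}{(g-g')^2+\nu^2}.\tag{15}$$

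Appendix C proves the bound

$$F_k(\nu;1)\le\frac C\kappa\min\big\{1,\;(\kappa^2/\nu)^{1/20}\big\},\tag{16}$$

and, for dipolar coupling, the limit

$$kF_k(\nu;h)\longrightarrow\frac{\pi^2V}{2}\int_Idg\;h(g,g)\,a(g)^2\qquad(k\to0,\ \ \nu/k^2\to0).\tag{17}$$

To define $a(g)$, take the solution $\varphi$ on $\mathbb Z$ anchored at $0$, at $k=0$ and $\epsilon\to0$. Put $S=\sum_i\varphi(i)$, $\alpha=(M\varphi)(0)/g$ and $p(\alpha)=\rho(1/\alpha)/\alpha$. Then

$$a(g)=g^{-1/2}\;\mathbb E\bigg[\frac{p(\alpha)\,|S|}{\langle\varphi,M\varphi\rangle^{1/2}}\bigg].\tag{18}$$

This is the density of states weighted by $|\sum_i\sqrt{n_i}\,\psi_m(i)|$, the net density of a mode as seen from a distant tube. Appendix C shows that $a$ is bounded and that $\int a^2>0$.

### C. Logarithmic spreading

Let $\overline{R^2}(t)=t^{-1}\int_0^\infty dt'\,e^{-t'/t}R^2(t')$ be the time-averaged variance. For dipolar coupling, every $T>0$, every $\sigma>0$ and every stable $V$,

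$$\boxed{\ \lim_{t\to\infty}\frac{\overline{R^2}(t)}{\ln t}=\mathcal A\,T,\qquad \mathcal A=\frac{\pi V}{3\bar n}\int_I\frac{dg}{g}\,a(g)^2>0 .\ }\tag{19}$$

For nearest-neighbor coupling, in contrast, $\sup_tR^2(t)<\infty$.

To derive these statements, take the time average of the scattering channel in Eq. (8). It equals

$$\frac2{\pi\bar n}\int_0^\infty dk\int d\mu_k\,\frac{k^2\mathcal W^-}{(g-g')^2+\nu^2},\qquad \nu=\frac{E+E'}{k^2t}.\tag{20}$$

Because $|dN/dE|\le T/E^2$, we have $k^2\mathcal W^-\le CT/(1+k^2)$. As $k\to0$, $k^2\mathcal W^-$ converges uniformly to a continuous function that equals $T/g$ on the diagonal.

For nearest neighbors, Eq. (16) gives $F_k(0;1)\le C$ for all $k$. Using $1-\cos\le2$ in Eq. (8) proves the arrest. The same argument bounds the contribution of any single $k>0$ in the dipolar array.

For the full dipolar integral, fix a small $k_0$ and a large $b$. When $k\le k_0$, $\nu$ lies between two constant multiples of $1/(kt)$. There are three ranges.

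1. For $k>k_0$, Eq. (16) gives a contribution bounded in $t$.
2. For $k<bt^{-1/3}$, Eq. (16) gives at most $C\int_0^{bt^{-1/3}}(dk/k)\min\{1,(k^3t)^{1/20}\}$, which is independent of $t$.
3. In between, $\nu/k^2\le C/b^3$ and Eq. (17) applies. The $k$ integrand of Eq. (20) is $3\mathcal AT/k$, with a relative error that vanishes as $k_0\to0$ and $b\to\infty$.

The last range has $\int dk/k=\tfrac13\ln t+O(1)$, which proves Eq. (19). Physically, a pair at distance $r$ couples through $k\lesssim1/r$ and exchanges momentum in a time $1/(kV_r)\sim r^3$.

The coefficient is explicit at weak coupling. The matrix $M$ at $V=0$ is the same as at $k=\infty$, so Appendix D also gives Eq. (13) uniformly for small $V$. As $V\to0$ at fixed $\sigma$, $\varphi\to|0\rangle$ and $a(g)\to\sqrt n\,\rho(n)/U$ with $n=g/U$. Hence

$$\mathcal A\simeq\frac{\pi V}{6\sqrt3\,\sigma\,(\bar nU)^2}.\tag{21}$$

## VI. Outlook

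The spreading of momentum after a kick is now determined in every regime of the quadratic theory:

| | $T=0$ | $T>0$ |
|---|---|---|
| Uniform, either coupling | bounded | $\mathcal Dt^2$ |
| Disordered, nearest neighbor | bounded | bounded |
| Disordered, dipolar | bounded | $\mathcal AT\ln t$ (time average) |

An experiment that resolves only the momentum of each tube therefore needs thermal excitations to see the contrast between ballistic and localized arrays. The logarithm comes from rare resonances, so it refers to the average over many loadings.

The Einstein relation defines a viscosity as the limit of $\bar n\overline{R^2}(t)/2t$. This limit is infinite in the uniform thermal array and zero in every other case. A finite viscosity must come from effects omitted here, such as quasiparticle collisions or tunneling. These will limit the times over which Eq. (19) applies to a real gas, and we have not determined that crossover.

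## Appendix A: Properties of the kernel

For $|\arg k|\le\pi/4$ the dipolar kernel is analytic and obeys $|V_r(k)|\le Cr^{-2}e^{-|k|r/2}$. For real $k$ it equals $V\int_k^\infty d\lambda\,e^{-\lambda r}\sqrt{\lambda^2-k^2}$. The symbol of $M$ is therefore

$$m_k(q)=U+V\int_k^\infty d\lambda\,\sqrt{\lambda^2-k^2}\;\frac{\cos q-e^{-\lambda}}{\cosh\lambda-\cos q}.\tag{A1}$$

It satisfies $\partial_qm_k<0$ on $(0,\pi)$.

For $q\ge\pi/2$ the integrand is negative. Thus $\partial_km_k\ge0$ and $m_k(q)\ge m_0(\pi)=U-\pi^2V/6>0$.

For $q\le\pi/2$ we have $m_k(q)\ge m_0(\pi/2)=U-\pi^2V/24$. Also, from $K_0(x)\le\sqrt{\pi/2x}\,e^{-x}$ and $e^k-1\ge\sqrt2\,k^{3/2}$,

$$|k\,\partial_km_k|\le2Vk^2\sum_{r\ge1}K_0(kr)\le\sqrt\pi\,V .$$

Since $(\pi^2/12+\sqrt\pi)V<2U$ in the stable range, the two cases give

$$G\ge c,\qquad 2G+k\,\partial_kG\ge c.\tag{A2}$$

For nearest neighbors, Eq. (A2) and the monotonicity in $q$ are immediate.

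We also use Jaffard's theorem in its norm-controlled form [15]. If a matrix on a subset of $\mathbb Z$ has $|B_{ij}|\le C_0Q_0(i-j)$ and $\|B^{-1}\|\le C_0$, then $|B^{-1}_{ij}|\le C_1Q_0(i-j)$, where $C_1$ depends only on $C_0$.

Suppose further that $|B_{ij}|\le C_0Q_{\kappa_0}(i-j)$ with $\kappa_0\le1$. Multiplying $B_{ij}$ by $e^{\pm c\kappa_0(i-j)}$ changes $B$ by $O(c)$ in norm, uniformly in $\kappa_0$. For small $c$, Jaffard's theorem applies to the conjugated matrix (the Combes–Thomas argument), and

$$|B^{-1}_{ij}|\le C\,Q_{c\kappa_0}(i-j).\tag{A3}$$

## Appendix B: Ground-state asymptotics

Take $t\ge0$. The mode sum in Eq. (4) continues to complex $k$ as

$$\oint\!\!\oint\frac{dg\,dg'}{(2\pi i)^2}\,\sinh^2\vartheta\;e^{-i(E+E')t}\,(g-G)^{-1}_{ij}\,(g'-G)^{-1}_{ij}.\tag{B1}$$

Let $k=|k|e^{-i\theta}$. Because $G$ is bounded and analytic in a sector, Cauchy's estimates in $\ln k$ give

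$$G(k)=G(|k|)-i\theta|k|G'(|k|)+O(\theta^2),$$

uniformly in $|k|$. By Eq. (A2), for small $\theta>0$,

$$\mathrm{Im}\,(k^2G+k^4/4)\le-c\,\theta\,|k|^2(1+|k|^2).$$

Fix such a $\theta$, and place both contours at a sufficiently small fixed distance from the numerical range of $G(k)$. On the contours the resolvent is bounded, $\mathrm{Re}\,E\asymp|k|(1+|k|)$, and hence $\mathrm{Im}\,E\le-c|k|$. In addition,

$$\sinh^2\vartheta=\frac{k^4(g-g')^2}{4EE'(E+E')^2}=O\big((1+|k|)^{-4}\big).$$

By Eq. (A3), the integrand of Eq. (4) on this ray is at most

$$C\,|k|^2(1+|k|)^{-4}\,Q_\kappa(r)^2\,e^{-c|k|t},\tag{B2}$$

with $\kappa=c\min(|k|,1)$ for dipolar coupling and $\kappa=c$ for nearest neighbors.

Between this ray and the real axis, $\mathrm{Im}\,E\le C$ at large $|k|$. The integrand is thus $O(|k|^{-2})$ at fixed $t$, and the $k$ integral can be rotated onto the ray. Integrating Eq. (B2) gives Eq. (10). Rescaling $k$ by $1/t$ and using dominated convergence gives Eq. (11).

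In the uniform dipolar array, $g_q(0)$ is smooth except for the kink $-\pi\bar nV|q|$. Integration by parts gives

$$(g-G)^{-1}_{r0}=\bar nV\,r^{-2}(g-g_{\max})^{-2}+O(r^{-3}).$$

The two contour integrals then select the mixed derivative $\partial_g\partial_{g'}$ of $\sinh^2\vartheta/[\pi(\sqrt g+\sqrt{g'})^3]$ at $g=g'=g_{\max}$. It equals $-1/(64\pi g_{\max}^{7/2})$, as used in Sec. III.

## Appendix C: Resonant-pair estimates

We study $\mathcal P_r(g)=(\epsilon/\pi)\,\mathbb E|(G-z)^{-1}_{r0}|^2$ for $r>0$.

### 1. Average over two tubes

As in Ref. [11], we first average over the two end sites. Let $\varphi^0$ be the solution on $\mathbb Z\setminus\{r\}$ anchored at $0$, and $\varphi^r$ the solution on $\mathbb Z\setminus\{0\}$ anchored at $r$. Neither depends on $w_0$ or $w_r$.

The $\{0,r\}$ block of $A^{-1}$ is $[\Sigma-\mathrm{diag}(w_0,w_r)]^{-1}$, where $\Sigma$ is complex symmetric and

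$$\Sigma_{ab}=(M\varphi^b)(a)/z,\qquad \mathrm{Im}\,\Sigma=-\epsilon\mathcal N,\qquad \mathcal N_{ab}=\langle\varphi^a,M\varphi^b\rangle/|z|^2 .$$

Put $\tau=\Sigma_{0r}$ and $Z=\big(\det\mathcal N\,[(\mathrm{Re}\,\tau)^2+\epsilon^2\mathcal N_{00}\mathcal N_{rr}]\big)^{1/2}$.

Integrating $|A^{-1}_{0r}|^2$ over all real $w_0$ leaves a Lorentzian in $w_r$. Its width is $Z/\mathcal N_{00}$, and its center is within $|\tau\mathcal N_{0r}|/\mathcal N_{00}$ of $\mathrm{Re}\,\Sigma_{rr}$. The second integration gives the total $\pi^2|\tau|^2/(\epsilon Z)$. Therefore

$$\mathcal P_r(g)=\frac{\pi}{|z|^2}\,\mathbb E\Big[\frac{|\tau|^2}{Z}\,\big\langle p(w_0)p(w_r)\big\rangle\Big],\tag{C1}$$

where the inner average uses the normalized weight $|A^{-1}_{0r}|^2$.

Let $X=|\tau|/\sqrt{\det\mathcal N}$. Since $|\mathrm{Im}\,\tau|^2\le\epsilon^2\mathcal N_{00}\mathcal N_{rr}$,

$$|\tau|^2/Z\le\min\{X,\;X^2/\epsilon\}.\tag{C2}$$

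The values of $\varphi^0$ and $\varphi^r$ at the two anchors imply $\mathcal N\ge c$. Hence $\sqrt{\det\mathcal N}\ge c\max(\|\varphi^0\|_2,\|\varphi^r\|_2)$.

### 2. A moment of order greater than one

Cut the array at $r/2$. Let $\varphi_L$ and $\varphi_R$ be the solutions on the two halves, anchored at $0$ and $r$. Let $\xi_L$ be the restriction of $A\varphi_L$ to the right half, and define $\xi_R$ likewise. The symmetry of $A$ gives

$$\tau=\sum_u\xi_L(u)\varphi^r(u)=\sum_u\xi_R(u)\varphi^0(u).\tag{C3}$$

With $\Theta(\varphi)=\|\varphi\|_1/\|\varphi\|_2$, it follows that

$$X\le C\min\big(\|\xi_L\|_\infty,\|\xi_R\|_\infty\big)\,\max\big(\Theta(\varphi^0),\Theta(\varphi^r)\big).\tag{C4}$$

Put $b_r=r^{-2}e^{-\kappa r/2}$. Equation (14) and the convolution bound give $\mathbb E\|\xi_{L,R}\|_\infty^s\le Cb_r^s$. The two halves are independent, so the minimum in Eq. (C4) exceeds $yb_r$ with probability at most $Cy^{-2s}=Cy^{-9/5}$.

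For any integer $d\ge1$, the Cauchy–Schwarz inequality gives

$$\Theta(\varphi^0)\le\sqrt{2d+1}+\sum_{|u|>d}\min(1,|\varphi^0(u)|).$$

By Eq. (14) the sum has mean at most $Cd^{1-2s}$. Taking $d$ to be a small multiple of $y^2$ and using Markov's inequality, we find

$$\mathrm{Prob}(\Theta>y)\le Cy^{1-4s}=Cy^{-13/5}.\tag{C5}$$

Since $5/9+5/13<20/21$, Hölder's inequality yields $\mathbb E X^{21/20}\le Cb_r^{21/20}$. With Eqs. (C1) and (C2),

$$\mathcal P_r(g)\le C\,b_r\min\{1,\;(b_r/\epsilon)^{1/20}\}.\tag{C6}$$

### 3. The scaling limit

For dipolar coupling, let $k\to0$ with $kr\to x>0$ and $\epsilon/k^2\to0$.

Compare the solution $\varphi_\Lambda$ anchored at $0$ with the solution $\varphi_d$ on $[-d,d]\subset\Lambda$. Their difference is $-A_{\Lambda\setminus0}^{-1}\xi$, where $\xi$ is the restriction of $A\varphi_d$ to $|u|>d$. At a fixed site $i$ it is at most

$$C\|\varphi_d\|_1\sup_{|u|>d}|A_{\Lambda\setminus0}^{-1}(i,u)|.$$

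By Eqs. (13) and (14), this tends to zero in probability as $d\to\infty$, uniformly in $k$, $z$ and $\Lambda$. Equation (14) also makes the $\ell^1$ tails uniformly small in probability. For fixed $d$, $\varphi_d$ is almost surely continuous at $k=\epsilon=0$.

Consequently $\varphi^0$ and $\varphi_L$ converge in $\ell^1$, in probability, to one real vector $\varphi$. This is the vector in Eq. (18). The solutions anchored at $r$, once translated, converge jointly in law to an independent copy $\varphi'$.

In the first sum of Eq. (C3), the terms with $|u-r|>d$ are at most $\|\xi_L\|_\infty$ times the $\ell^1$ tail of $\varphi^r$. After multiplication by $r^2$ they are negligible in probability for large $d$. For the remaining $u$, the factor $r^2V_{u-u'}(k)$ is bounded over all $u'<r/2$ and tends to $VxK_1(x)$ for each fixed $u'$. Thus, jointly in law,

$$r^2\tau\to\frac{VxK_1(x)\,SS'}{g},\qquad \mathcal N\to\frac{\mathrm{diag}\big(\langle\varphi,M\varphi\rangle,\langle\varphi',M\varphi'\rangle\big)}{g^2},\qquad (\Sigma_{00},\Sigma_{rr})\to(\alpha,\alpha').$$

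The Lorentzians of Sec. C 1 shrink to $\alpha$ and $\alpha'$. The two jumps of $p$ do not matter. Indeed $\alpha(g)$ is the boundary value of an analytic function with negative imaginary part, so it takes any given value only on a null set of $g$.

We have $r^2\epsilon\to0$, and Sec. C 2 gives uniform integrability of $r^2X$. We may therefore pass to the limit in Eq. (C1). For almost every $g$,

$$r^2\mathcal P_r(g)\to\pi V\,xK_1(x)\,a(g)^2.\tag{C7}$$

### 4. Sum over separations

Equation (7) gives $\sum_rr^2\mathcal P_r(\lambda)=(\epsilon/\pi)\int d\mu_k\,|g-z|^{-2}|g'-z|^{-2}$ for $z=\lambda+i\epsilon$. Integrating against a continuous function $h$, we obtain

$$\int_Id\lambda\,h(\lambda)\sum_{r\in\mathbb Z}r^2\mathcal P_r(\lambda)=2F_k(2\epsilon;\tilde h).\tag{C8}$$

Here $\tilde h(g,g')$ is the average of $h\mathbf 1_I$ against the normalized product of the two Lorentzians.

For $h=1$ and small $\epsilon$ we have $\tilde h\ge1/2$. Summing Eq. (C6) over $r$ then proves Eq. (16). For $\nu$ bounded below, Eq. (16) follows from the finite mass of $\mu_k$.

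Next multiply Eq. (C8) by $k$. The left side is a Riemann sum in $x=k|r|$, dominated by $Ce^{-cx}$. By Eq. (C7) and $\int_0^\infty xK_1(x)\,dx=\pi/2$, it tends to $\pi^2V\int ha^2$. On the right, $\tilde h\to h(g)$ as $\epsilon$ and $|g-g'|$ tend to zero. Any region $|g-g'|>\delta$ contributes only $O(k/\delta^2)$. This proves Eq. (17).

### 5. Positivity

Equation (C5) shows that $a$ is bounded. To see that it does not vanish, take a finite interval $\Lambda$ at $k=0$. Equations (13) and (14) extend there to $\epsilon=0$ by Fatou's lemma.

Put $S_m=\sum_i\sqrt{n_i}\,\psi_m(i)$. Completeness gives $\mathbb E\sum_mS_m^2=\bar n|\Lambda|$.

The solution anchored at $j$ yields the eigenvector $\psi\propto W^{1/2}\varphi$ exactly when $w_j=\alpha(g)$. Moreover $|\partial g_m/\partial w_j|=g_m\psi_m(j)^2/w_j$. Changing variables from $w_j$ to $g$ gives

$$\mathbb E\sum_m\psi_m(j)^2S_m^2=\int_Idg\;\mathbb E\bigg[\frac{p(\alpha)\,S^2}{\langle\varphi,M\varphi\rangle}\bigg].$$

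Average over $j\in\Lambda$ and let $\Lambda\to\mathbb Z$, using the convergence of Sec. C 3. The integrand is at most $C\Theta^2$, which is uniformly integrable by Eq. (C5). The right side therefore equals $\bar n$ in the infinite array. Hence $p(\alpha)S\ne0$ with positive probability on a set of $g$ of positive measure, and $\int a^2>0$.

## Appendix D: Proof of the localization bound

The plan follows Jiang and Shi [13]. We eliminate rare gapped stretches, the barriers of Refs. [12,16], and average over the blocks between them. The weighted estimates below supply the exponent $s=9/10$, the sharp decay and the uniformity in $k$.

By strong resolvent convergence and Fatou's lemma, we may take $\Lambda$ finite. For $\epsilon$ bounded below, Eq. (A3) already gives Eq. (13). The matrix $M(k)$ is norm-continuous on $[0,\infty]$. By compactness it suffices to work near one point $(k_*,g_*)\in[0,\infty]\times I$. Let $[w_-,w_+]$ be the range of $w_i$.

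### 1. Barriers

We claim that there is $\gamma>0$ with the following property. For every $L$ there is a sequence $w^0\in[w_-+2\gamma,\,w_+-2\gamma]^L$ such that the spectrum of $M(k_*)/g_*-W^0$, restricted to $[1,L]$, avoids $(-4\gamma,4\gamma)$.

If some $\bar w\in(w_-,w_+)$ lies outside the range of $m_{k_*}/g_*$, a constant sequence works. Otherwise choose $q_0\in(0,\pi)$, $q_0\ne\pi/2$, with $\bar w=m_{k_*}(q_0)/g_*\in(w_-,w_+)$. Consider the operator

$$H=M(k_*)/g_*-\bar w-2\beta\cos(2q_0j).$$

On narrow Fourier windows around $\pm q_0$, it consists of $2\times2$ matrices with off-diagonal entry $-\beta$. Their diagonal entries have opposite signs, and their moduli differ by at most a factor of two. The singular values are therefore at least $\beta/2$. Eliminating the remaining wavevectors adds $O(\beta^2)$. For small $\beta$, $H$ has a gap $(-\gamma_0,\gamma_0)$.

Restrict $H$ to $[1,L]$. A normalized eigenvector with eigenvalue of modulus at most $\gamma_0/2$ is mapped by $H$ to a vector of norm at least $\gamma_0/2$ outside $[1,L]$. The coupling to the outside has Hilbert–Schmidt norm at most $C$. There are thus at most $4C^2/\gamma_0^2$ such eigenvalues, for any $L$. A small shift of $\bar w$ avoids all of them by a distance independent of $L$, which proves the claim.

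### 2. Averaging over a block

Choose a smooth partition $1=\sum_l\chi_l^2$ on $(w_-,w_+)$. Let $\chi_l$ have support of length $\delta_l\le\gamma$, with $|\chi_l'|\le C/\delta_l$ and $\int\chi_l^2\ge c\delta_l$. The lengths decrease geometrically toward the two endpoints.

Give each site a label $l$ with probability $\chi_l(w_i)^2$. Given the labels, the $w_i$ are independent, and their densities have Fisher information at most $C/\delta_l^2$.

We first reveal only *coarse* labels. The finitely many labels whose support meets $[w_-+2\gamma,\,w_+-2\gamma]$ are revealed, and all others are merged into one. Given the coarse labels, the length $\delta_i$ attached to site $i$ satisfies $\mathbb E\,\delta_i^{-s}\le C$.

Let $J$ be a finite set of sites, and let $\lambda=\mathrm{diag}(\lambda_i)>0$ obey $\sum_{i\in J}\lambda_i^2\le C$. For fixed matrices $B$ and $Y$ with $\mathrm{Im}\,Y<0$, and a fixed vector $f$, we show that

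$$\mathbb E\,\|B(Y-W_J)^{-1}f\|^s\le C\,\|B\lambda^{-1/2}\|_{\rm HS}^s\,\|\lambda^{-1/2}f\|^s,\tag{D1}$$

conditionally on the coarse labels.

Lemma 3.1 of Ref. [17] states that, for a dissipative matrix $H$, the set of real $\zeta$ with $\|B_1(H-\zeta)^{-1}B_2\|_{\rm HS}>y$ has measure at most $C\|B_1\|_{\rm HS}\|B_2\|_{\rm HS}/y$.

Fix all labels and put $e_i=\lambda_i\delta_i^{3/4}$. Apply the lemma along the lines $w+\zeta e$, after multiplying $Y-W_J$ on both sides by $e^{-1/2}$. On each line the joint density $\varrho$ of the $w_i$ is at most its total variation. Integrated over the lines, this variation is

$$\int|e\cdot\nabla\varrho|\le C\Big(\sum_ie_i^2/\delta_i^2\Big)^{1/2},$$

because the logarithmic derivatives of the single-site densities are independent and have mean zero. The resulting $1/y$ tail bounds the $s$th moment by

$$C\Big[\sum_i\lambda_i^2\delta_i^{-1/2}\;\cdot\;\sum_i\frac{\|B|i\rangle\|^2}{\lambda_i}\,\delta_i^{-3/4}\;\cdot\;\sum_i\frac{|f_i|^2}{\lambda_i}\,\delta_i^{-3/4}\Big]^{s/2}.$$

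Average over the remaining labels, using Hölder's inequality with exponents $4,\,8/3,\,8/3$ and then Minkowski's inequality. Only $\mathbb E\,\delta_i^{-s}$ appears, and Eq. (D1) follows.

### 3. Elimination of the barriers

Divide $\mathbb Z$ into cells of $\ell$ sites, and each cell into slots of $L$ sites. For each entry of $w^0$, fix a label whose support contains it. The barrier of a cell is the first slot, other than the two end slots, that carries this sequence of labels. Given $L$, choose $\ell$ so that a cell lacks a barrier with probability at most $e^{-5}$.

We ignore barriers in the cells containing $i$, $j$, a deleted site or an end of $\Lambda$. There are at most six such cells.

Let $\mathcal B$ be the union of the barriers in $\Lambda$. They are at least $L$ apart, so their mutual coupling has norm $O(1/L)$. For large $L$ and $(k,z)$ near $(k_*,g_*)$, we therefore have $\|A_{\mathcal B}^{-1}\|\le1/\gamma$.

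Condition on the coarse labels and on the densities in $\mathcal B$, and take the Schur complement that eliminates $\mathcal B$. By Eq. (A3), the new hopping obeys $|\tilde A(u,u')|\le CQ_\kappa(u-u')$, with $C$ independent of $L$ and $\ell$. It does not depend on the remaining $w_u$. Reduce $c$ so that $\kappa\ell\le1$.

The barriers cut $\Lambda$ into blocks. Suppose block $J$ starts in cell $x_J$ and ends in cell $x_J+m_J$. For $u\in J$ put $\lambda_u=(L+d_u)^{-2/3}$, where $d_u\ge1$ is the distance from $u$ to the outside of the interval spanned by $J$. Then $\sum_{u\in J}\lambda_u^2\le C$.

Let $\mathcal K_{JJ'}=\|\lambda^{-1/2}\tilde A_{JJ'}\lambda^{-1/2}\|_{\rm HS}$ for two blocks at distance $\Delta$. There are two bounds.

- Since $L+d_u\le|u-u'|$, we have $\mathcal K_{JJ'}^2\le Ce^{-2\kappa\Delta}\sum_{n\ge L}n\cdot n^{-8/3}\le CL^{-2/3}e^{-2\kappa\Delta}$.
- Counting sites, we have $\mathcal K_{JJ'}^2\le C[(1+m_J)(1+m_{J'})\ell^2]^{5/3}\Delta^{-4}e^{-2\kappa\Delta}$.

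Use the first for $\Delta\le\ell$ and the second for $\Delta>\ell$. As $|x_J-x_{J'}|\le\Delta/\ell+m_J+m_{J'}+2$, they give

$$\mathcal K_{JJ'}\le CL^{-1/3}\,e^{2(m_J+m_{J'})}\,Q_{\kappa\ell}(x_J-x_{J'}).\tag{D2}$$

### 4. Sum over paths

Repeated use of the resolvent identity gives the self-avoiding expansion

$$A_\Lambda^{-1}(i,j)=\sum(-1)^n\langle i|\Gamma_0\tilde A_{J_0J_1}\Gamma_1\cdots\tilde A_{J_{n-1}J_n}\Gamma_n|j\rangle .$$

The sum runs over sequences of distinct blocks with $i\in J_0$ and $j\in J_n$. Here $\Gamma_b$ is the $J_b$ block of the inverse of $\tilde A$ with $J_0,\dots,J_{b-1}$ deleted. It has the form $(Y-W_{J_b})^{-1}$ with $\mathrm{Im}\,Y<0$, and no later factor depends on $W_{J_b}$.

Apply Eq. (D1) to $J_0,J_1,\dots$ in turn. The $s$th moment of each term is at most

$$C^{n+1}(\lambda_i\lambda_j)^{-s/2}\prod_b\mathcal K_{J_{b-1}J_b}^s .$$

Insert Eq. (D2). Replacing the starting cells of $J_0$ and $J_n$ by the cells of $i$ and $j$, and bounding $(\lambda_i\lambda_j)^{-1/2}$, costs at most $C_\ell\,e^{2(m_{J_0}+m_{J_n})}$. Each block then carries a factor at most $e^{4m_J}$.

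Finally, average over the coarse labels with the starting cells fixed. A block of extent $m$ requires $m-1$ cells without a barrier. These cells are disjoint for distinct blocks, and at most six of them are exempt. Since $\sum_me^{4m}e^{-5(m-1)}<\infty$, the average costs at most $C^{n+1}$.

Summing over the starting cells with the convolution bound, we obtain

$$\mathbb E\,|A_\Lambda^{-1}(i,j)|^s\le C_\ell\sum_{n\ge0}\big(CL^{-s/3}\big)^n\,Q_\kappa(i-j)^s .$$

The constant inside the bracket does not depend on $L$ or $\ell$. The series converges for large $L$, which proves Eq. (13).
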